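\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\title{The Optimal Size of Sets Avoiding Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Fraser and Pramanik showed that the zeros of countably many nondegenerate functions $f_q:(\R^n)^v\to\R^m$ can be avoided by a set of Hausdorff dimension $\frac{m}{v-1}$. For $m<n(v-1)$ we construct an avoiding set of positive Hausdorff measure for the gauge $(t^m/\log^2(1/t))^{1/(v-1)}$, and we prove that the dimension $\frac m{v-1}$ is optimal for $C^1$ functions. In particular, their theorem on the line is sharp for every $v$. For Ahlfors regular patterns we determine the attainable gauges exactly, by an integral test.
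\end{abstract}
\maketitle

\section{Introduction}

\noindent A basic question in geometric measure theory asks how large a set can be if it omits a prescribed configuration. We say that $E\subseteq\R^n$ \emph{avoids} a set $Z\subseteq(\R^n)^v$ if $(x_1,\dots,x_v)\notin Z$ for all distinct $x_1,\dots,x_v\in E$. This paper determines how large $E$ can be guaranteed to be when it has to avoid countably many sets of a given codimension.

\vskip0.1in
\noindent Linear patterns cost very little. Keleti \cite{K98,K08} and Maga \cite{M10} avoid various families of them with sets of full dimension, and Yavicoli \cite{Y} obtains positive Hausdorff measure for every gauge $h$ with $h(t)/t^n\to\infty$. M\'ath\'e \cite{M17} reaches dimension $n/k$ for rational polynomials of degree at most $k$. General nonlinear patterns were treated by Fraser and Pramanik \cite{FP}. Their Theorem 1.1 gives a subset of $\R$ of Hausdorff dimension $\frac1{v-1}$ avoiding the zeros of countably many functions $f_q\in C^{r_q}$, each with a nonvanishing partial derivative of order $r_q\ge1$. Their Theorem 1.2 gives dimension $\frac m{v-1}$ in $\R^n$ for $C^2$ maps into $\R^m$ of full rank. In both cases the set has full Minkowski dimension.

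\vskip0.1in
\noindent Denson, Pramanik and Zahl \cite{DPZ} obtained the same exponent for countable unions of compact sets of lower Minkowski dimension at most $nv-m$, and Denson \cite{D} studied the analogous problem for Salem sets. These works leave two questions open. Is the exponent $\frac m{v-1}$ exactly the right one when it is less than $n$? And how large can the avoiding set be at that exponent? The ball conditions proved in \cite{FP,DPZ} lose an $\epsilon$ in the exponent, so they do not give positive measure.

\subsection{Main results}
Throughout, $n\geq1$ and $v\ge2$ are integers, and
\[0<m<n(v-1),\qquad s=\frac m{v-1},\qquad d=nv-m .\]
We write $\mathcal H^h$ for the Hausdorff measure with gauge $h$, and put
\[h_\beta(t)=\Bigl(\frac{t^m}{\log^\beta(e/t)}\Bigr)^{1/(v-1)}.\]
In the first two theorems $m$ is an integer.

\begin{theorem}\label{avoid}
Let $f_q:[0,1]^{nv}\to\R^m$ be a countable family of functions, each of which satisfies one of the following conditions:
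\begin{enumerate}[(a)]
\item $f_q\in C^1$, and $Df_q$ has rank $m$ at every zero with $x_1,\dots,x_v$ distinct;
\item $m=1$, $f_q\in C^{r_q}$ for some $r_q\ge1$, and some partial derivative of order $r_q$ vanishes nowhere.
\end{enumerate}
Then there is a compact set $E\subseteq[0,1]^n$ of Minkowski dimension $n$ that avoids the zero set of every $f_q$ and satisfies $\mathcal H^{h_2}(E)>0$. In particular, the $\frac m{v-1}$-dimensional Hausdorff measure of $E$ is not $\sigma$-finite.
\end{theorem}

\begin{theorem}\label{optimal}
Let $\beta>2+m$. There is a countable family of $C^1$ functions $f_q:\R^{nv}\to\R^m$, with derivatives of rank $m$ everywhere, such that every Borel set $E\subseteq\R^n$ avoiding all their zero sets satisfies
\[\mathcal H^{h_\beta}(E)=0,\qquad\text{and hence}\qquad \dim_HE\le\frac m{v-1}.\]
If $m=1$ and $r\ge1$ is given, the same conclusion holds for a countable family of $C^r$ functions, each with a nowhere vanishing partial derivative of order $r$.
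\end{theorem}

\noindent Theorem \ref{avoid} is a special case of an exact criterion, in which $m$ may be any real number in the stated range. A compact set $Z\subseteq\R^{nv}$ is \emph{$d$-regular} if it carries a Borel measure $\sigma$ with
\begin{equation}\label{regular}
C^{-1}t^d\le\sigma(B(z,t))\le Ct^d\qquad(z\in Z,\ 0<t\le1).
\end{equation}
We consider gauges of the form
\begin{equation}\label{gauge}
h(t)=\bigl(t^m\varphi(t)^2\bigr)^{1/(v-1)},
\end{equation}
where $\varphi:(0,1]\to(0,1]$ is continuous and nondecreasing, and $\varphi(t/2)/\varphi(t)\to1$ as $t\to0$.

\begin{theorem}\label{test}
Let $h$ be as in \eqref{gauge}.
\begin{enumerate}[(a)]
\item If $\int_0^1\varphi(t)\frac{dt}t=\infty$, then every countable family of $d$-regular sets is avoided by a compact set $E\subseteq(0,1)^n$ of Minkowski dimension $n$ with $\mathcal H^h(E)>0$.
\item If $\int_0^1\varphi(t)\frac{dt}t<\infty$, then there is a countable family of $d$-regular sets such that every Borel set $E\subseteq\R^n$ avoiding all of them has $\mathcal H^h(E)=0$.
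\end{enumerate}
\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[(a)]
\item By Theorem \ref{optimal}, the exponent $\frac1{v-1}$ in \cite[Theorem 1.1]{FP} is optimal for every $v\ge3$, even if all the $r_q$ equal a prescribed value.
\item Two questions are not settled here. We do not prove that $\frac m{v-1}$ is optimal for $C^2$ maps of full rank, the class of \cite[Theorem 1.2]{FP}; our examples with $r\ge2$ have critical points on their zero sets. Also, the critical value of $\beta$ is exactly $2$ for regular patterns, but for $C^1$ patterns we only place it in $[2,2+m]$.
\item The origin of the integral can be described informally. At scale $t$, the pattern defines a hypergraph of degree about $D=\varphi(t)^{-2}$ on the cubes of a random Cantor set with gauge $h$. A partly greedy choice of the next generation beats the random choice by a factor $1-cD^{-1/2}$, and these gains accumulate over the scales. The total gain is the square of the factor $(\log)^{1/(v-1)}$ familiar from independent sets in uncrowded hypergraphs \cite{AKPSS}.
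\item Several ingredients come from earlier work. Treating one tuple of cubes at a time is Keleti's method, as in \cite{K98,FP}. Random selection followed by deletion is used in \cite{DPZ}. The gain of $D^{-1/2}$ through a greedy choice and hypercontractivity adapts an argument of Barak et al.\ \cite{B} for constraint satisfaction problems. The random patterns in Section \ref{random} are in the spirit of the spatially independent martingales of Shmerkin and Suomala \cite{SS}. Here they have to be tested against all products of Frostman measures at once.
\end{enumerate}

\subsection{Layout}
Section \ref{examples} contains examples. Section \ref{block} shows how to remove one pattern by a small change of measure, and Section \ref{construction} iterates this to prove Theorems \ref{avoid} and \ref{test}(a). Theorems \ref{optimal} and \ref{test}(b) are proved in Section \ref{random}, with an extension lemma deferred to the appendix.

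Distances are taken in the maximum norm. Dyadic cubes are half-open and lie in the unit cube, and $\ell(I)$ is the sidelength of $I$. A \emph{box} is a dyadic cube $Q=I_1\times\dots\times I_v$ in $[0,1)^{nv}$. We shall use that $h$ is increasing, that $h\le1$, and that $h(t)/h(t/2)\to2^s\in(1,2^n)$ as $t\to0$.

\section{Examples}\label{examples}

\subsection{Subsets of curves with incommensurable distances}
Let $\gamma:[0,1]\to\R^k$ be a $C^1$ arc with $\gamma'(t)\cdot\gamma'(t')>0$ for all $t,t'$. Every sufficiently short arc of a regular curve has this property. For rational $q>0$ put
\[f_q(t_1,t_2,t_3)=\|\gamma(t_1)-\gamma(t_2)\|_2^2-q^2\|\gamma(t_3)-\gamma(t_2)\|_2^2 .\]
Then $\partial f_q/\partial t_1\ne0$ whenever $t_1\ne t_2$. By Theorem \ref{avoid}, the arc has a compact subset of positive measure for the gauge $t^{1/2}/\log(e/t)$ in which no triangle has two sides in rational ratio.

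\subsection{Rough patterns}
A $d$-regular set has Minkowski dimension $d$. Theorem \ref{test}(b) with $\varphi(t)=\log^{-2}(e/t)$ therefore shows that the bound $\frac{nv-d}{v-1}$ of \cite{DPZ} is optimal for every real $d\in(n,nv)$.

\section{Avoidance of a single pattern}\label{block}

\noindent A \emph{step measure} is a measure on $[0,1)^n$ whose density is constant on each dyadic cube of some fixed sidelength. The building block of our construction is the following.

\begin{proposition}\label{main}
Suppose that $\int_0^1\varphi(t)\frac{dt}t=\infty$. Let $Z$ be $d$-regular, let $\mu_1,\dots,\mu_v$ be step measures, and let $\epsilon>0$. Then there are step measures $\nu_i\ll\mu_i$ such that
\begin{enumerate}[(a)]
\item $\supp\nu_1\times\dots\times\supp\nu_v$ is disjoint from $Z$;
\item $|\nu_i(T)-\mu_i(T)|\le\epsilon h(\ell(T))$ for every $i$ and every dyadic cube $T$.
\end{enumerate}
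\end{proposition}

\subsection{Scales and weights}
Fix $Z$, and $\sigma$ as in \eqref{regular}. In this section the positive constants $c,C$ depend only on $\sigma,n,v,m$.

For a box $Q$ put $w(Q)=\sigma(Q)/\ell(Q)^d$, so that $w(Q)\le C$. For any cube $Q$, let $Q^*$ be the closed concentric cube of half the sidelength. A box $Q$ is \emph{central} if $Z$ meets $Q^*$. By \eqref{regular}, a central box has $w(Q)\ge c$.

Given a power of two $L$, the \emph{children} of a dyadic cube $Q$ are its dyadic subcubes of sidelength $\ell(Q)/L$. By \eqref{regular}, at most $CL^d$ of the $L^{nv}$ children of a box meet $Z$. Fix $L$ so large that every box has a child disjoint from $Z$, and that
\[L^s\ge8,\qquad 5L^s\le(L/2)^n .\]
For a parameter $\kappa\in(0,1)$ set
\[M_j=\kappa h(L^{-j}),\qquad D_j=\frac{L^{-jm}}{M_j^{v-1}}=\frac{\kappa^{1-v}}{\varphi(L^{-j})^2}\ge1,\qquad\omega_j=\frac{M_j}{D_j}=M_j^vL^{jm}.\]
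We only use indices $j\ge j_0$, where $j_0$ is so large that
\begin{equation}\label{ratio}
4\le L^s/2\le M_j/M_{j+1}\le2L^s\qquad(j\ge j_0).
\end{equation}
In particular $\omega_{j+1}\ge c\,\omega_j$.

A measure has \emph{level $j$} if on each dyadic cube of sidelength $L^{-j}$ it has constant density and mass in $\{0\}\cup[M_j/2,2M_j]$. For step measures $\mu_1,\dots,\mu_v$ with densities $u_1,\dots,u_v$, define
\[W=\int u_1(x_1)\cdots u_v(x_v)\,d\sigma(x).\]
If the measures have level $j$, then
\begin{equation}\label{W}
W=L^{jm}\sum_{\ell(Q)=L^{-j}}w(Q)\,\mu_1(I_1)\cdots\mu_v(I_v).
\end{equation}
Call a box in this sum \emph{active} if it is central and $\mu_i(I_i)>0$ for all $i$. Each active box contributes between $c\,\omega_j$ and $C\omega_j$ to $W$.

\subsection{Rounding, refinement and noise}
List the dyadic cubes of each sidelength in an order for which those lying in any given dyadic cube are consecutive.

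Given a measure $\mu$ and $M>0$, assign to the cubes $I$ of sidelength $L^{-j}$ consecutive half-open intervals of lengths $\mu(I)/M$. Let $n_I$ be the number of points of $U+\mathbb Z$ in the interval assigned to $I$, where $U$ is uniform on $[0,1)$. We call this standard systematic sampling procedure \emph{rounding}. The integer $n_I$ is $\mu(I)/M$ rounded up or down, and
\begin{equation}\label{round}
\E n_I=\frac{\mu(I)}M,\qquad\Bigl|M\sum_{I\subseteq T}n_I-\mu(T)\Bigr|\le M
\end{equation}
for every dyadic $T$ with $\ell(T)\ge L^{-j}$.

Suppose that $\mu$ has level $j$, and take $M=M_{j+1}$. If $\mu(I)>0$, then $2\le n_I\le(L/2)^n$ by \eqref{ratio}. The \emph{refinement} of $\mu$ selects a uniformly random set of $n_I$ children of each $I$, and spreads mass $M_{j+1}$ uniformly over each selected child. Its expected density is the density of $\mu$. Hence refining $\mu_1,\dots,\mu_v$ independently preserves $W$ in expectation. The \emph{inner refinement} is defined in the same way, but selects among the $(L/2)^n$ children contained in $I^*$. Its expected density is $2^n$ times that of $\mu$ on these children, and zero elsewhere.

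A measure $\mu'$ of level $j+1$ is a \emph{successor} of $\mu$ if $\mu'\ll\mu$ and
\begin{equation}\label{succ}
\bigl|\sqrt{\mu'(T)}-\sqrt{\mu(T)}\bigr|\le2\sqrt{M_{j+1}}\qquad\text{for all dyadic $T$ with }\ell(T)\ge L^{-j}.
\end{equation}
By \eqref{round}, both refinements satisfy \eqref{succ}, even without the factor $2$.

We shall also perturb the masses of the selected cubes. The perturbations must be uncorrelated, and yet must never accumulate in a dyadic cube.

\begin{lemma}\label{noise}
For every $N$ there is a random vector $\xi\in[-\frac12,\frac12]^N$, whose entries are linear forms in independent uniform signs, with the following properties. We have $\E\xi(a)\xi(b)=\delta_{ab}/400$, and $|\sum_{a\in A}\xi(a)|\le\sqrt{\#A}$ for every outcome and every set $A$ of consecutive indices.
\end{lemma}

\begin{proof}
We may increase $N$ to a power of two. Put $\xi=\frac1{20}\sum_\psi\pm\psi$ with independent signs, where $\psi$ runs over the orthonormal Haar basis of $\R^N$. This basis consists of the constant $N^{-1/2}$ and, for each dyadic block of length $2^k\ge2$, a function of mean zero equal to $\pm2^{-k/2}$ on the block and to zero outside it. The covariance formula follows from orthonormality. Also $\sum_\psi|\psi(a)|\le1+\sum_{k\ge1}2^{-k/2}<4$. For each $k$, at most two of the functions with block length $2^k$ have nonzero sum over $A$. Thus
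\[\sum_\psi\Bigl|\sum_{a\in A}\psi(a)\Bigr|\le\sqrt{\#A}+2\sum_{k\ge1}2^{-k/2}\min(2^k,\#A)\le15\sqrt{\#A}.\qedhere\]
\end{proof}

\subsection{The gain on a single scale}

\begin{lemma}\label{step}
Let $K\ge1$, and let $\mu_1,\dots,\mu_v$ have level $j$, with $W>0$. One can delete cubes of sidelength $L^{-j}$ and total mass $\Delta\geq 0$ from these measures, and then pass to successors, so that the new value $W'$ satisfies
\[W-W'\ge c\min\Bigl\{W,\frac{W^{3/4}}{\sqrt{KD_j}}\Bigr\},\qquad\Delta\le\frac CK\bigl(\sqrt W-\sqrt{W'}\bigr).\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of active boxes. After independent inner refinements only the boxes of $\mathcal A$ can contribute to $W'$, so $\E W'\le C_1\omega_j\#\mathcal A$ for some constant $C_1$. If $C_1\omega_j\#\mathcal A\le W/2$, some outcome proves the lemma with $\Delta=0$. We may therefore assume that $\omega_j\#\mathcal A\ge cW$.

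Every $Q\in\mathcal A$ has a child of weight at least $c$ and a child of weight zero. Passing from one to the other one factor at a time, we find children $Q^+,Q^-$ that differ in a single factor and satisfy $|w(Q^+)-w(Q^-)|\ge c$. By pigeonholing, there is $\mathcal B\subseteq\mathcal A$ with
\begin{equation}\label{B}
\omega_j\#\mathcal B\ge cW
\end{equation}
such that the positions of $Q^\pm$ relative to $Q$ are the same for all $Q\in\mathcal B$. After relabelling the variables, $Q^+$ and $Q^-$ differ in the first factor. For a cube $I$ of sidelength $L^{-j}$, let $I^\pm$ be its children in the two corresponding positions, and let $b(I)$ be the number of boxes of $\mathcal B$ with first factor $I$. Call $I$ \emph{heavy} if $b(I)>KD_j\sqrt W$.

\vskip0.1in
\noindent\emph{Case 1: at least half the boxes of $\mathcal B$ have a heavy first factor.}
Delete all heavy cubes from $\mu_1$. This lowers $W$ by at least $c\,\omega_j\sum_{I\text{ heavy}}b(I)$. By \eqref{B} this amount is at least $cW$. It is also at least $cK\sqrt W\Delta$, because $\omega_jD_j=M_j$ and each cube has mass at most $2M_j$. Now choose refinements that do not increase the resulting value. Both assertions follow, since $W-W'\le2\sqrt W(\sqrt W-\sqrt{W'})$.

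\vskip0.1in
\noindent\emph{Case 2: fewer than half do.}
Now we delete nothing. Summing over the cubes that are not heavy, we get
\begin{equation}\label{sqrt}
\omega_j\sum_I\sqrt{b(I)}\ge\frac{\omega_j\#\mathcal B}{2(KD_j\sqrt W)^{1/2}}\ge\frac{cW^{3/4}}{\sqrt{KD_j}}.
\end{equation}
Refine the measures independently, and let $\mathcal S_i$ be the family of cubes selected for $\mu_i$. Let $X(I)$ count the boxes $Q\in\mathcal B$ with first factor $I$ for which all factors of $Q^+$ and $Q^-$ are selected. Each $Q\in\mathcal B$ has this property with probability at least $L^{-n(v+1)}$. Since $X(I)\le b(I)$, it follows that
\begin{equation}\label{X}
\E\sqrt{X(I)}\ge c\sqrt{b(I)}.
\end{equation}

Condition on the families $\mathcal S_i$. For $i\geq2$, let $\xi_i$ be independent vectors given by Lemma \ref{noise}, indexed by $\mathcal S_i$ in our chosen order. For $P=P_2\times\dots\times P_v$ with $P_i\in\mathcal S_i$, put $\Xi(P)=\prod_{i\ge2}(1+\xi_i(P_i))$. For each $I$ with $I^+,I^-\in\mathcal S_1$, put
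\[Y(I)=\sum_P\bigl[w(I^+\times P)-w(I^-\times P)\bigr]\,\Xi(P).\]
This is a multilinear polynomial of degree at most $v-1$ in independent signs. Its homogeneous part of degree $v-1$ is orthogonal to the rest, and has second moment
\[400^{1-v}\sum_P\bigl[w(I^+\times P)-w(I^-\times P)\bigr]^2\ge cX(I).\]
Bonami's inequality \cite[Theorem 9.21]{OD} states that $\|Y\|_4\le3^{k/2}\|Y\|_2$ for a polynomial $Y$ of degree at most $k$ in independent uniform signs. Together with $\|Y\|_2^3\le\|Y\|_1\|Y\|_4^2$, it gives
\begin{equation}\label{Y}
\E\bigl(|Y(I)|\bigm|\mathcal S_1,\dots,\mathcal S_v\bigr)\ge c\sqrt{X(I)}.
\end{equation}

We choose the first perturbation greedily. Set $\xi_1(I^\pm)=\mp\frac12\operatorname{sgn}Y(I)$ whenever $I^+,I^-\in\mathcal S_1$, and $\xi_1=0$ on the rest of $\mathcal S_1$. For each $i$, let $\mu_i'$ give each $P_i\in\mathcal S_i$ the mass $M_{j+1}(1+\xi_i(P_i))$, spread uniformly.

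These measures are successors. Indeed, let $T$ be dyadic with $\ell(T)\ge L^{-j}$, and suppose that it contains $k$ cubes of $\mathcal S_i$. The perturbation changes its mass $kM_{j+1}$ by zero if $i=1$, and by at most $\sqrt kM_{j+1}$ if $i\ge2$. So it changes the square root of the mass by at most $\sqrt{M_{j+1}}$, and \eqref{succ} holds.

Finally, \eqref{W} gives
\[W'=\omega_{j+1}\sum_{P_1\in\mathcal S_1}\sum_Pw(P_1\times P)\,\Xi(P)-\frac{\omega_{j+1}}2\sum_{I:\,I^\pm\in\mathcal S_1}|Y(I)|.\]
The first term has expectation $W$. Also $X(I)=0$ for every $I$ omitted from the last sum. By \eqref{sqrt}, \eqref{X} and \eqref{Y}, we obtain $\E W'\le W-cW^{3/4}(KD_j)^{-1/2}$, so some outcome is as required.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Choose $A\ge1$ such that $\mu_i(T)\le Ah(\ell(T))$ for all $i$ and all dyadic $T$. Let $\kappa$ be small, to be fixed at the end. Take $j_0$ so large that \eqref{ratio} holds, the densities $u_i$ are constant on dyadic cubes of sidelength $L^{-j_0}$, and
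\begin{equation}\label{small}
\|u_i\|_\infty t^n\le\kappa h(t),\qquad h(t)\le2^nh(t/2)\qquad\text{for dyadic }t\le L^{-j_0}.
\end{equation}
Let $W_*$ be the value of $W$ for the given measures. Round them independently at sidelength $L^{-j_0}$ with $M=M_{j_0}$. By \eqref{small}, each $n_I$ is $0$ or $1$. Giving $I$ the mass $n_IM_{j_0}$ therefore produces measures of level $j_0$. The expected value of $W$ is unchanged, so we can fix an outcome whose value $W_{j_0}$ is at most $W_*$.

Let $K\geq1$. Apply Lemma \ref{step} at levels $j=j_0,j_0+1,\dots$ for as long as the current value satisfies $W_j\ge(KD_j)^{-1}$. For such $j$ we have $W_j^{1/4}\ge(KD_j)^{-1/2}$, and therefore
\[W_j^{1/4}-W_{j+1}^{1/4}\ge\frac{W_j-W_{j+1}}{4W_j^{3/4}}\ge\frac c{\sqrt{KD_j}}=cK^{-1/2}\kappa^{(v-1)/2}\varphi(L^{-j}).\]
The hypothesis gives $\sum_j\varphi(L^{-j})=\infty$. Hence the process stops at some level $j_1$, where $W_{j_1}<(KD_{j_1})^{-1}$.

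At that level there are at most $CW_{j_1}/\omega_{j_1}\le C/(KM_{j_1})$ active boxes. Delete their first factors from the first measure, which removes mass at most $C/K$. Then, in all $v$ measures, move the mass of each cube $I$ of sidelength $L^{-j_1}$ uniformly onto $I^*$. Call the results $\nu_i$. The product of their supports is a union of sets $Q^*$ with $Q$ not central, which proves (a).

By telescoping the bound in Lemma \ref{step}, the total mass ever deleted is at most $C(1+\sqrt{W_*})/K$. We choose $K$ so that this is at most $M_{j_0}$. To prove (b), fix $i$ and a dyadic cube $T$ of sidelength $t$. Note that $\sum_{k\ge j}\sqrt{M_k}\le2\sqrt{M_j}$, by \eqref{ratio}.

Suppose first that $t\ge L^{-j_0}$. By \eqref{round} and \eqref{succ}, the operations other than deletions change the square root of the mass of $T$ by a total of at most $4\sqrt{M_{j_0}}\le4\sqrt{\kappa h(t)}$. Deletions only lower it, so this square root never exceeds $5\sqrt{Ah(t)}$. Adding the deleted mass, we obtain
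\[|\nu_i(T)-\mu_i(T)|\le(40\sqrt{A\kappa}+\kappa)h(t).\]

Suppose next that $t<L^{-j_0}$. Then $\mu_i(T)\le\kappa h(t)$ by \eqref{small}. If $L^{-j-1}\le t<L^{-j}$ with $j_0\le j<j_1$, apply \eqref{succ} from level $j$ onwards to the cube of sidelength $L^{-j}$ containing $T$. This gives
\[\nu_i(T)\le\bigl(\sqrt{2M_j}+4\sqrt{M_{j+1}}\bigr)^2\le CM_{j+1}\le C\kappa h(t).\]
If $t<L^{-j_1}$, then $\nu_i(T)\le2^{n+1}M_{j_1}(tL^{j_1})^n\le2^{n+1}\kappa h(t)$, again by \eqref{small}. Since $A$ and $C$ do not depend on $\kappa$, a sufficiently small $\kappa$ gives (b). \qed

\section{Proof of Theorems \ref{avoid} and \ref{test}(a)}\label{construction}

\subsection{Construction of $E$}
Let $Z_q$ be the given $d$-regular sets. Fix a dyadic number $\ell_0\le\frac14$ with $(2\ell_0)^{-n}>2v$. A \emph{task} is a tuple $(q,T_1,\dots,T_v)$, where the $T_i$ are distinct dyadic cubes with a common sidelength at most $\ell_0$. Enumerate the tasks by $k=1,2,\dots$, and let $\lambda_0$ be Lebesgue measure on $[\frac14,\frac34)^n$.

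Suppose that step measures $\lambda_l$ and dyadic numbers $\ell_l$ have been chosen for $l<k$. Let $a_k\leq1$ be the least positive value of $\lambda_l(I)$, where $l<k$ and $I$ is dyadic of sidelength $\ell_l$. For the $k$th task, apply Proposition \ref{main} with
\[Z=Z_q,\qquad\mu_i=\lambda_{k-1}|_{T_i},\qquad\epsilon=2^{-k-1}a_k/v.\]
Obtain $\lambda_k$ from $\lambda_{k-1}$ by replacing each $\mu_i$ with $\nu_i$. Then choose a dyadic number $\ell_k\le\ell_{k-1}^{k+1}$ such that $\lambda_k$ has constant density on dyadic cubes of sidelength $\ell_k$. We have $\lambda_k\ll\lambda_{k-1}$, and for all dyadic $T$,
\begin{equation}\label{close}
|\lambda_k(T)-\lambda_{k-1}(T)|\le2^{-k-1}a_kh(\ell(T)).
\end{equation}
Define $E=\bigcap_k\supp\lambda_k\subseteq[\frac14,\frac34]^n$. Summing \eqref{close} gives
\begin{equation}\label{survive}
\lambda_k(I)\ge\tfrac12\lambda_l(I)\qquad\text{whenever }\ell(I)=\ell_l\text{ and }k\ge l.
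\end{equation}
In particular, $E$ meets the closure of every such $I$ with $\lambda_l(I)>0$.

\subsection{Nonexistence of solutions}
Fix $q$ and distinct points $x_1,\dots,x_v\in E$. Take a dyadic number $t\le\ell_0$ smaller than their mutual distances. For each of the finitely many dyadic cubes $T$ of sidelength $t$, the sets $\supp(\lambda_k|_T)$ decrease with $k$. Hence there are such cubes $T_i$ with $x_i\in\supp(\lambda_k|_{T_i})$ for all $k$. They are distinct, so $(q,T_1,\dots,T_v)$ is a task. Proposition \ref{main}(a), applied at the stage of this task, gives $(x_1,\dots,x_v)\notin Z_q$.

\subsection{Hausdorff measure of $E$}
By \eqref{close}, we have $\lambda_k(T)\le\ell(T)^n+h(\ell(T))\le Ch(\ell(T))$ for all $k$ and all dyadic $T$. By \eqref{survive}, the total masses are at least $2^{-n-1}$. A subsequential weak limit $\lambda$ is therefore a nonzero measure on $E$. Since $h$ is doubling, it satisfies $\lambda(B(x,t))\le Ch(t)$ for $t\leq 1$. The mass distribution principle gives $\mathcal H^h(E)>0$.

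\subsection{Minkowski dimension of $E$}
Let $\ell_{k+1}\le t<\ell_k$ with $k\ge1$. Tasks $k$ and $k+1$ leave untouched some dyadic cube of sidelength $\ell_0$ in $[\frac14,\frac34)^n$. By \eqref{survive}, it contains a dyadic cube $I$ of sidelength $\ell_{k-1}$ with $\lambda_{k-1}(I)>0$. Then $\lambda_{k+1}$ has positive constant density on $I$, so $E$ meets the closure of every dyadic subcube of $I$ of sidelength $\ell_{k+1}$. Covering $E$ therefore requires at least
\[c(\ell_{k-1}/t)^n\ge c\,t^{-n+n/(k+1)}\]
cubes of sidelength $t$. This completes the proof of Theorem \ref{test}(a). \qed

\subsection{Zero sets of functions}
We now deduce Theorem \ref{avoid}. Consider the zeros of $f_q$ in $(0,1)^{nv}$ with $x_1,\dots,x_v$ distinct. Under condition (a) they form a $C^1$ submanifold of dimension $d$. Under condition (b), let $x$ be a zero, and let $k\ge1$ be the least order of a partial derivative that is nonzero at $x$. Then some partial derivative $g$ of order $k-1$ is a $C^1$ function with $g(x)=0$ and $\nabla g(x)\ne0$. So the zeros lie in finitely many $C^1$ hypersurfaces.

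A $C^1$ submanifold of dimension $d$ is a countable union of $C^1$ graphs over closed cubes, and these graphs are $d$-regular. It remains to apply Theorem \ref{test}(a) with $\varphi(t)=1/\log(e/t)$, for which $h=h_2$. \qed

\section{Patterns that cannot be avoided}\label{random}

\subsection{Random nested sets}
In this section $J$ runs over the powers of two that are at least a given power of two $J_0$. We consider random sets
\[[0,1)^{nv}=Z_{J_0}\supseteq Z_{J_0+1}\supseteq\cdots,\qquad Z=\bigcap_j\overline{Z_j},\]
adapted to a filtration $(\mathcal F_j)$, where $Z_j$ is a union of boxes of sidelength $2^{-j}$. We assume that there are deterministic numbers $p_j>0$ with $p_{J_0}=1$, and deterministic integers $0\le g_J\le J$, with the following properties.
\begin{enumerate}[(i)]
\item Given $\mathcal F_j$, each box of sidelength $2^{-j-1}$ in $Z_j$ lies in $Z_{j+1}$ with probability $p_{j+1}/p_j$, and this ratio is at least $2^{-nv}$.
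\item For $J\le j<2J$, the boxes of $Z_j$ are grouped, $\mathcal F_j$-measurably, into disjoint \emph{cells} of diameter at most $2^{g_J-j}$. Given $\mathcal F_j$, the intersections of $Z_{j+1}$ with the different cells are independent.
\end{enumerate}
Define $\theta_J>0$ by
\[\theta_J^2=(g_J+1)\max_{J\le j<2J}\frac{h(2^{g_J-j})^{v-1}}{p_j}.\]
Call $\mu=\mu_1\times\dots\times\mu_v$ \emph{admissible} if the $\mu_i$ are Borel measures on $[0,1)^n$ with $\mu_i(I)\le h(\ell(I))$ for all dyadic $I$. In particular, each $\mu_i$ has mass at most $1$.

\begin{proposition}\label{hit}
There is a constant $C_0=C_0(n,v)$ such that the following holds with probability at least $\frac12$. The set $Z$ meets the support of every admissible $\mu$ of total mass greater than $C_0\sum_JJ\theta_J$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n$ and $v$. Put $\Lambda_j=\mu(Z_j)/p_j$. We shall show that, with probability at least $\frac12$,
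\begin{equation}\label{drop}
\Lambda_{2J}\ge\Lambda_a-C\theta_J\sum_{j=a}^{2J-1}\Lambda_j-CJ\theta_J
\end{equation}
simultaneously for all admissible $\mu$, all $J$, and all $J\le a\le2J$.

This suffices, with $C_0=2C$. Indeed, the assumption on the mass gives $CJ\theta_J\le1$. Choosing $a\in[J,2J]$ to maximize $\Lambda_a$, we obtain $\Lambda_{2J}\ge(1-CJ\theta_J)\Lambda_J-CJ\theta_J$. Thus
\[\min(\Lambda_{2J},1)\ge\min(\Lambda_J,1)-C_0J\theta_J.\]
Since $\Lambda_{J_0}$ is the mass of $\mu$, we get $\Lambda_J>0$ for all $J$. By compactness, $\supp\mu$ meets $Z$.

\subsubsection*{Step 1: Decomposition by mass}
Fix $J$ and $a$, and write $g=g_J$, $\theta=\theta_J$. If $I$ is dyadic with $\ell(I)\ge2^{-2J}$ and $\mu_i(I)>0$, define its \emph{rank} $k_i(I)\ge1$ by
\[2^{-k_i(I)}<\mu_i(I)\le2^{1-k_i(I)}.\]
The rank of a box $I_1\times\dots\times I_v$ of positive measure is $\max_ik_i(I_i)$. Let $U_{j,k}$ be the union of the boxes of sidelength $2^{g-j}$ and rank $k$. With a constant $C_2$ to be chosen in Step 3, put
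\[F_k=\sum_{j=a}^{2J-1}\Bigl[\frac{\mu(U_{j,k}\cap Z_{j+1})}{p_{j+1}}-(1-C_2\theta)\frac{\mu(U_{j,k}\cap Z_j)}{p_j}\Bigr].\]
Then
\begin{equation}\label{sumF}
\sum_{k\geq1}F_k=\Lambda_{2J}-\Lambda_a+C_2\theta\sum_{j=a}^{2J-1}\Lambda_j.
\end{equation}
The family $\mathcal T_{i,k}=\{I:k_i(I)\le k\}$ is a possibly empty subtree of the dyadic tree, closed under taking ancestors. Put
\[N_k=\sum_i\sum_{I\in\mathcal T_{i,k}}(k+1-k_i(I)).\]
Since $\sum_{l\ge0}(l+1)2^{-l}=4$, and each generation of cubes has total $\mu_i$-mass at most $1$,
\begin{equation}\label{sumN}
\sum_{k\ge1}2^{-k}N_k=4\sum_i\sum_I2^{-k_i(I)}\le4v(2J+1).
\end{equation}

\subsubsection*{Step 2: Reduction to countably many models}
Fix $k$ also. The \emph{skeleton} of $\mu$ consists of the trees $\mathcal T_{1,k},\dots,\mathcal T_{v,k}$ and the ranks of their cubes. It determines $N_k$ and the sets $U_{j,k}$. For $I\in\mathcal T_{i,k}$, let $y_{i,I}$ be the vector of $\mu_i$-masses of the dyadic subcubes of $I$ of sidelength $2^{-g-1}\ell(I)$. This vector lies in the polytope
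\[\{y\ge0:\ 2^{-k_i(I)}\le\|y\|_1\le2^{1-k_i(I)}\},\]
which has $2^{n(g+1)+1}$ vertices.

If $Q=I_1\times\dots\times I_v$ is one of the boxes forming $U_{j,k}$, then $\mu(Q\cap Z_j)$ and $\mu(Q\cap Z_{j+1})$ are multilinear forms in $y_{1,I_1},\dots,y_{v,I_v}$. These expressions define $F_k$ as a function on the product of all the polytopes, with no compatibility required between different vectors. This function is affine in each vector separately. For every outcome, its minimum is therefore attained at a tuple of vertices.

A \emph{model} consists of $J,a,k$, the skeleton of some admissible measure, and a choice of vertices. For given $J,a,k$, the number of models with $N_k=N$ is at most $e^{C(g+1)(N+1)}$. To see this, note that the trees contain at most $N$ cubes in total. Each tree is described by one bit saying whether it is empty, and $2^n$ bits per cube. The numbers $k+1-k_i(I)$, written in unary, take $N$ bits. The vertices take $n(g+1)+1$ bits per cube.

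\subsubsection*{Step 3: Large deviations}
Fix a model, and let $F$ be the corresponding value of $F_k$. For each $j$, the model assigns deterministic masses to the boxes of sidelength $2^{-j-1}$ in $U_{j,k}$. Denote this mass distribution by $\widetilde\mu_j$. Since the skeleton comes from an admissible measure, each box of sidelength $2^{g-j}$ has $\widetilde\mu_j$-mass at most $C2^{-k}h(2^{g-j})^{v-1}$. For a cell $V$ of $Z_j$, put
\[b=\frac{\widetilde\mu_j(V)}{p_j},\qquad Y=\frac{\widetilde\mu_j(V\cap Z_{j+1})}{p_{j+1}},\qquad\tau=\frac{2^k(g+1)}\theta.\]
The cell meets at most $3^{nv}$ boxes of sidelength $2^{g-j}$, so $\tau b\le C\theta$. By (i), we have $\E(Y\mid\mathcal F_j)=b$ and $0\le Y\le2^{nv}b$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\geq0$ now gives
\[\E(e^{-\tau Y}\mid\mathcal F_j)\le1-\tau b+2^{nv}\tau^2b^2\le e^{-\tau(1-C_2\theta)b}\]
for a suitable $C_2$. Multiply over the cells using (ii), and then condition successively in $j$. This yields $\E e^{-\tau F}\le1$. By Markov's inequality,
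\[\mathbb P\bigl(F<-C_3\theta2^{-k}(N+k+J)\bigr)\le e^{-C_3(g+1)(N+k+J)}.\]
If $C_3$ is large, the count in Step 2 shows that these probabilities have sum at most $\frac12$ over all models, with all $J,a,k,N$ included. Outside the union of these events, every admissible $\mu$ satisfies
\[F_k\ge-C_3\theta2^{-k}(N_k+k+J)\qquad\text{for all }J,a,k.\]
Summing over $k$ and using \eqref{sumF} and \eqref{sumN} proves \eqref{drop}.
\end{proof}

\begin{lemma}\label{family}
Suppose that such a random set is given for every large $J_0$, and that $\sum_{J\ge J_0}J\theta_J\to0$ as $J_0\to\infty$. Then there is a countable family of translates of outcomes $Z$ such that no Borel set $E\subseteq\R^n$ with $\mathcal H^h(E)>0$ avoids them all.
\end{lemma}

\begin{proof}
For each $J_0$ fix an outcome as in Proposition \ref{hit}, and take its translates by $(u,\dots,u)$ with $u\in\mathbb Z^n$. We may then assume that $E\subseteq[0,1)^n$. Frostman's lemma for general gauges \cite[Chapter II]{C} states that a Borel set with $\mathcal H^h(E)>0$ has a compact subset carrying a nonzero measure $\nu$ with $\nu(I)\le h(\ell(I))$ for all dyadic $I$. Since $\nu$ has no atoms, there are $v$ disjoint compact subsets of $E$ of positive $\nu$-measure. The product of the restrictions of $\nu$ to these sets is admissible. For large $J_0$, its support meets the chosen outcome $Z$.
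\end{proof}

\subsection{Proof of Theorem \ref{test}(b)}
Let each box of $Z_j$ independently retain a uniformly random family of $2^{\lfloor d(j+1)\rfloor-\lfloor dj\rfloor}$ of its $2^{nv}$ subboxes of half the sidelength. Every outcome $Z$ is $d$-regular. Indeed, dividing mass equally among the retained boxes gives each box of $Z_j$ a mass comparable to $2^{-jd}$, and the limit measure satisfies \eqref{regular}.

Conditions (i) and (ii) hold with $g_J=0$ and $p_j\ge2^{-mj-1}$. Thus $\theta_J\le\sqrt2\,\varphi(2^{-J})$. Since $\varphi$ is monotone,
\[\sum_{J\ge J_0}J\theta_J\le C\sum_{j>J_0/2}\varphi(2^{-j}).\]
The right side tends to zero because the integral converges, so Lemma \ref{family} applies. \qed

\subsection{Proof of Theorem \ref{optimal}}
Now $h=h_\beta$. Choose $\eta>0$ with $m(1+2\eta)<\beta-2$, and put
\[H_j=\lceil j^{1+2\eta}\rceil,\qquad G_j=\lceil j^\eta\rceil,\qquad g_J=\lceil\log_2H_{2J}\rceil.\]
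Take $J_0$ so large that $g_J\le J/2$ for all $J$, that $G_j<H_j$ for $j\geq J_0$, and that $\prod_{j\ge J_0}(1-G_j/H_j)^d\ge\frac12$.

Write points of $\R^{nv}$ as $(y,z)\in\R^d\times\R^m$. The cells of $Z_j$ will have the form $R\times S$, where $S\subseteq\R^m$ is a dyadic cube of sidelength $2^{-j}$, and $R\subseteq\R^d$ is a union of dyadic cubes of that sidelength. The initial cells are the boxes of sidelength $2^{-J_0}$.

To pass from $Z_j$ to $Z_{j+1}$, each cell $R\times S$ makes two uniform choices, all choices being independent. It chooses one of the $2^m$ dyadic subcubes $S'\subseteq S$ of half the sidelength, and a shift $u\in\{0,\dots,H_j-1\}^d$. It is then replaced by the nonempty sets among
\[(R\cap P_k)\times S',\qquad P_k=2^{-j-1}\bigl(u+H_jk+[0,H_j-G_j)^d\bigr),\quad k\in\mathbb Z^d.\]
The cells of $Z_j$ have diameter at most $H_j2^{-j}$, so (ii) holds. Condition (i) holds with
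\[p_{j+1}/p_j=2^{-m}(1-G_j/H_j)^d\ge2^{-m-1}\geq 2^{-nv},\qquad p_j\ge2^{-mj-1}.\]
Consequently
\[\theta_J^2\le C(\log J)H_{2J}^mJ^{-\beta}\le C(\log J)J^{m(1+2\eta)-\beta},\]
with $C$ independent of $J_0$. By the choice of $\eta$, Lemma \ref{family} applies.

It remains to cover each outcome $Z$ by zero sets of the required kind. The set $Z$ is a finite union of compact sets $\Gamma$, each being the limit set of the descendants of one initial cell. Take distinct points $(y,z),(y',z')\in\Gamma$, and let $j$ be the last stage at which they lie in the closure of the same descendant. At the next stage they are separated by a gap between the cubes $P_k$. Hence
\[|z-z'|\le2^{-j},\qquad|y-y'|\ge G_j2^{-j-1}.\]
If the two points are close, then $j$ is large, and so is $G_j$. Thus
\begin{equation}\label{flat}
|z-z'|=o(|y-y'|)\quad\text{uniformly on $\Gamma$, as }|(y,z)-(y',z')|\to0.
\end{equation}
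Lemma \ref{whitney} below, with $r=1$, now gives the first assertion of the theorem. With $m=1$ and general $r$ it gives the second. Finally, $\mathcal H^{h_\beta}(E)=0$ implies $\dim_HE\le s$, because $t^{s+\epsilon}=o(h_\beta(t))$ for every $\epsilon>0$. \qed

\section{Appendix}

\begin{lemma}\label{whitney}
Let $\Gamma\subseteq\R^d\times\R^m$ be a compact set satisfying \eqref{flat}, and let $r\ge1$. Then $\Gamma$ is covered by the zero sets of finitely many $C^r$ maps $f:\R^{d+m}\to\R^m$ for which the matrix $(\partial^rf_k/\partial z_l^r)_{k,l\le m}$ is invertible everywhere.
\end{lemma}

\begin{proof}
Whitney's extension theorem \cite{W} states the following. Suppose that polynomials $P_a$, $a\in\Gamma$, of degree at most $r$ satisfy
\[\partial^\alpha(P_a-P_b)(b)=o(|a-b|^{r-|\alpha|})\qquad(|\alpha|\le r)\]
uniformly as $|a-b|\to0$ in $\Gamma$. Then some $C^r$ function on $\R^{d+m}$ has Taylor polynomial $P_a$ at every $a\in\Gamma$.

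For $a=(y_a,z_a)$, let $P_a(y,z)$ have the components $(z_k-z_{a,k})^r$, $1\le k\le m$. Then $\partial^\alpha(P_a-P_b)(b)$ vanishes for $|\alpha|=r$, and is $O(|z_a-z_b|^{r-|\alpha|})$ for $|\alpha|<r$. By \eqref{flat}, the theorem applies to each component. It gives a $C^r$ map $F$ with these Taylor polynomials. In particular, $F$ vanishes on $\Gamma$.

Let $\chi$ be a smooth compactly supported function equal to $1$ near the origin. For $a\in\Gamma$ and $t>0$, put
\[f(x)=P_a(x)+\chi\Bigl(\frac{x-a}t\Bigr)\bigl(F(x)-P_a(x)\bigr).\]
By Taylor's theorem and the Leibniz rule, all derivatives of order $r$ of the second term tend to zero uniformly as $t\to0$. For small $t$, the matrix in the statement is therefore everywhere close to $r!$ times the identity. Moreover $f=F$ near $a$, so $f$ vanishes on a neighbourhood of $a$ in $\Gamma$. Finitely many of these neighbourhoods cover $\Gamma$.
\end{proof}

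\end{document}
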